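\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\dfn#1{{\em #1}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\vt{\vartheta}

\begin{document}
\title{On symplectic caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give an elementary proof of the theorem of Eliashberg and Etnyre that a weakly convex
boundary component of a symplectic four manifold has a symplectic cap. The proof uses no convex
surfaces, Legendrian surgery, Stein embeddings, Lefschetz fibrations or flux. Nor does it assume
Giroux's theorem: the open book it needs is built by hand from finitely many segments of Reeb orbits.
\end{abstract}

\maketitle

\section{Introduction}
A symplectic four manifold with boundary is often studied by first closing it up, since gauge theory
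and holomorphic curves work best on closed manifolds. That this is possible whenever the boundary is
convex is a basic fact of the subject, and one would like a proof of it from first principles.

Let $(X,\omega)$ be a symplectic four manifold and $M$ a compact component of $\partial X$. A
\dfn{symplectic cap} for $M$ is a compact symplectic manifold $C$ with $\partial C=-M$ whose form fits
together with $\omega$ to give a symplectic form on $X\cup_M C$. We reprove the following result of
Eliashberg \cite{El} and Etnyre \cite{Et}.

\begin{thm}\label{main}
If $M$ carries a positive contact structure $\xi$ with $\omega|_\xi>0$, then $M$ has a symplectic cap.
In particular, each boundary component of a weak or strong filling or semi-filling has one.
\end{thm}

Capping all but one of the boundary components, or all of them, gives the usual consequences.

\begin{cor}
Weak semi-fillability implies weak fillability, and strong semi-fillability implies strong
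fillability.\qed
\end{cor}

\begin{cor}
A compact symplectic four manifold whose boundary is weakly convex is a domain in a closed symplectic
manifold.\qed
\end{cor}

The earlier proofs, surveyed in \cite{Oz,Ge}, have two substantial ingredients. The first is a
structure theorem for contact three manifolds. In \cite{El,Et} this is Giroux's theorem on open books
\cite{Gi}, whose proofs use convex surface theory or approximately holomorphic geometry. In the
variant of Ozbagci and Stipsicz (see \cite{Ge}) it is the surgery theorem of Ding and Geiges, which
rests on the classification of overtwisted contact structures. The second ingredient is a supply of
caps. Etnyre reduces to the caps for strong fillings of \cite{EH,Ga}, which come from the Stein
embedding theorem of \cite{LM} or from a study of monodromies under Legendrian surgery. Eliashberg
reduces to a surface bundle over the circle. He fills this by a Lefschetz fibration and then corrects
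first the flux and then the Hamiltonian part of the holonomy. Alternatively he invokes the theorem of
Kotschick and Morita \cite{KoM}, based on that of Banyaga, that the symplectomorphism group of a
surface of genus at least three is perfect.

We replace both ingredients with short direct arguments. In Section~\ref{sec:proof} we deduce
Theorem~\ref{main} from the existence of an open book. The bundle over the circle is filled by an
ordinary surface bundle, and Thurston's construction \cite{Th} is carried out relative to the
boundary, so there is no holonomy to correct. A reader who grants Giroux's theorem can stop there. In
Section~\ref{sec:ob} we construct the open book, using no contact topology beyond the theorems of
Darboux and Gray. Removing some small balls cuts the Reeb flow into segments. We concentrate $d\alpha$
on finitely many of these segments, which turns $\alpha$ into a closed form with poles. We then join up
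the segments by arbitrary braids near the balls, and add full twists until everything is positive.

Several ideas are borrowed. The plan of Section~\ref{sec:proof} (a collar, handles along the binding,
a filling of the resulting bundle) is Eliashberg's \cite{El}, with a smooth precursor in \cite{AO}.
Handles with cores of higher genus are due to Wendl \cite{We}. Commutators are used as in
\cite{KoM,El}, and killing first homology in order to extend a cohomology class comes from Kronheimer
and Mrowka \cite{KM}. The work closest to Section~\ref{sec:ob} is that of Colin, Dehornoy, Hryniewicz
and Rechtman \cite{CDHR}. They obtain a Birkhoff section from closed orbits approximating the Liouville
measure, relying on embedded contact homology. We may change the contact form drastically, so we can
make the closed orbits ourselves. The idea that the differential of the fibration should imitate a
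large multiple of $\alpha$ also underlies the construction of Giroux and Mohsen \cite{Gi}. Hamiltonian
plugs for Reeb flows appear in \cite{ABHS}, and adding full twists is Garside's way of making a braid
positive. We have not seen the argument of Section~\ref{sec:ob} elsewhere.

\section{Symplectic fillings}
Contact structures are cooriented, symplectic manifolds are oriented by their forms, and boundaries
have the boundary orientation. A component $M$ of $\partial X$ is \dfn{weakly convex} if it has a
contact form $\alpha$ with $\alpha\wedge d\alpha>0$ and $\alpha\wedge\omega>0$ on $M$. This is the
hypothesis of Theorem~\ref{main}. It is \dfn{strongly convex} if in addition $\omega|_M=d\alpha$. A
compact $X$ with weakly (strongly) convex boundary is a weak (strong) \dfn{semi-filling} of each of its
boundary components, and a \dfn{filling} if there is only one.

We put $S^1=\R/2\pi\Z$. For $w=re^{i\vt}\in\C$ we write $q=r^2/2$, so that $dq\wedge d\vt$ is the
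standard area form. Besides the theorems of Darboux and Gray, we quote four standard facts.

\begin{enumerate}
\item[(A)] A symplectic form is determined near a hypersurface by its restriction to the hypersurface
\cite{Go}. Thus a diffeomorphism between pieces of the boundaries of two symplectic manifolds that
matches the restricted forms extends to a symplectomorphism of collars if it preserves orientation,
and glues the manifolds symplectically if it reverses orientation.

\item[(B)] The mapping class group of a closed oriented surface of genus at least three is perfect
\cite[Theorem 5.2]{FM}.

\item[(C)] On a compact Riemannian three manifold with smooth boundary there is a constant $c$ such
that each exact smooth 2--form $\tau$ has a smooth primitive $\gamma$ with
$\|\gamma\|_{C^0}\le c\|\tau\|_{L^4}$. This is the $W^{1,4}$ estimate of Hodge theory
\cite[Chapters 2 and 3]{Sc} together with the embedding $W^{1,4}\subset C^0$.

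\item[(D)] Finitely many germs of symplectomorphisms of an open disk, at distinct points and with
distinct images, are realized by one compactly supported Hamiltonian diffeomorphism. (First move the
points to their images. A germ fixing a point is joined to the identity by rescaling it to its linear
part in the connected group $SL_2(\R)$, and the Hamiltonian of this path can be cut off.)
\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Let $\tau$ be a closed 2--form on $M$. An \dfn{open book adapted to $\tau$} consists of a nonempty link
$B$ and a smooth map $u\colon M\setminus B\to S^1$ such that $du\wedge\tau>0$, and such that each
component of $B$ is the core of a solid torus with coordinates $(\phi,w)\in S^1\times D^2$ in which
\begin{equation}\label{model}
\tau=dq\wedge d\vt,\qquad u=\vt+b\phi
\end{equation}
for some positive integer $b$. Note that $d\phi\wedge dq\wedge d\vt$ then orients $M$. We need two
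lemmas.

\begin{lem}\label{book}
Every contact structure on a closed three manifold has a contact form $\alpha$ such that some open book
is adapted to $d\alpha$.
\end{lem}

This is the existence half of Giroux's theorem, with the Thurston--Winkelnkemper normal form along the
binding. We prove it from scratch in Section~\ref{sec:ob}.

\begin{lem}\label{bundle}
Let $u\colon N\to S^1$ be a fibration of an oriented three manifold whose fiber $F$ is closed,
connected and of genus at least three. If $\tau$ is a closed 2--form with $du\wedge\tau>0$, then there
is a compact symplectic manifold $(E,\Omega)$ with $\partial E=-N$ and $\Omega|_N=\tau$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\alpha$, $B$ and $u$ from Lemma~\ref{book}, and write $\omega$ also for $\omega|_M$.

\smallskip\noindent{\em The collar.}
Choose a 1--form $\beta$ on $M$ with $d\beta=\omega$ near $B$. Choose a function $\chi(s)$ that
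vanishes for $s\le1$ and equals $1$ near $s=2$. On $[0,2]\times M$ consider
\[
\omega-d(\chi\beta)+T\,d(s\alpha),\qquad T>0.
\]
For $s\le 1$ its square is $2T\,ds\wedge\alpha\wedge(\omega+Ts\,d\alpha)>0$. For $s\ge1$ it is
symplectic once $T$ is large, because $d(s\alpha)$ is. It restricts to $\omega$ at $s=0$, so by (A) we
can attach this collar to $X$. The form on the new boundary is $\tau=\omega-d\beta+2T\,d\alpha$. This
equals $2T\,d\alpha$ near $B$, and on the compact remainder $du\wedge\tau>0$ for large $T$. So, after
rescaling $w$, the open book is adapted to $\tau$.

\smallskip\noindent{\em The handles.}
Give $\C^2$ the form $\Omega_0=dq_1\wedge d\vt_1+dq_2\wedge d\vt_2$. Embed a solid torus
\eqref{model} in the boundary of $Z=\{q_2\le (q_1-1)/b\}$ by
\[
q_1=1+bq,\qquad \vt_1=-\phi,\qquad q_2=q,\qquad \vt_2=\vt+b\phi .
\]
Then $\Omega_0$ pulls back to $\tau$ and $\vt_2$ to $u$. The outward vector $-\partial_{q_1}$
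contracts $\Omega_0$ to $d\phi$, so the orientations agree, and by (A) we may identify collars.

Now enlarge $Z$ to $Z'=\{q_2\le g(q_1)\}$. Here $g$ is smooth and positive, is constant on $[0,1]$,
and satisfies $g(x)\ge(x-1)/b$ with equality for $x\ge1+\delta$. For small $\delta$ this attaches a
handle along part of our solid torus. The map $u$ extends over $\partial Z'$ as $\vt_2$. The outward
vector $\partial_{q_2}$ contracts $\Omega_0$ to $d\vt_2$, so $du\wedge\Omega_0>0$ on $\partial Z'$.
The handle contains the product $\{q_1\le\frac12\}\times\{q_2\le g(0)\}$. Replace the first factor by a
surface of genus three with one boundary circle, carrying an area form that is unchanged near that
circle.

Having done this for each component of $B$, we have a connected boundary $N$ and a submersion
$u\colon N\to S^1$ with $du\wedge\tau>0$, where $\tau$ is now the form induced on $N$. The fiber is
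connected, since a circle $\{\mathrm{pt}\}\times\{q_2=g(0)\}$ is a section, and its genus is at least
three. Attach the manifold $E$ of Lemma~\ref{bundle} using (A). The collar, the handles and $E$ make
up the cap.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bundle}]
Orient $F$ by $\tau$. By (B) the monodromy of $-N$ is a product of commutators. Append the trivial
commutator $[\iota,\mathrm{id}]$, where $\iota$ is a hyperelliptic involution. This product describes
an $F$--bundle $p\colon E\to S$ over a compact oriented surface with one boundary circle, such that
$\partial E=-N$ as bundles.

We first extend $\tau$ to a closed form, using real coefficients throughout. Since $\iota$ acts by
$-1$ on $H_1(F)$, the map $H_1(F)\to H_1(E)$ is zero, and so $H_1(E)\to H_1(S)$ is injective. As
$\partial S$ is null-homologous, $H_1(N)\to H_1(E)$ is zero. By duality this is the connecting map
$H^2(N)\to H^3(E,N)$. Hence $\tau$ is the restriction of a closed form $\eta$ on $E$.

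The form $\eta$ is positive on the fibers over a collar $U_0$ of $\partial S$. Cover the rest of $S$
by interior disks $U_i$. Over $U_i$ the bundle is trivial, so $\eta$ is cohomologous there to the
pullback $\eta+d\beta_i$ of a positive area form on $F$. Put $\beta_0=0$, take a subordinate partition
of unity $\rho_i$ on $S$, and set
\[
\eta'=\eta+d\Big(\sum(\rho_i\circ p)\beta_i\Big).
\]
On each fiber $\eta'$ is a convex combination of positive forms, and near $N$ it equals $\eta$. If
$\sigma$ is an area form on $S$, then $\Omega=\eta'+T\,p^*\sigma$ is symplectic for large $T$. Since
$p^*\sigma$ restricts to zero on $N$, we have $\Omega|_N=\tau$.
\end{proof}

\section{Existence of open books}\label{sec:ob}
\begin{proof}[Proof of Lemma~\ref{book}]
Start with any contact form $\alpha$ for the given structure $\xi$, and let $R$ be its Reeb field.

\smallskip\noindent{\em Step 1: Cutting the flow.}
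A \dfn{box} is a chart $\{r\le2\e,\ |t|\le2\e\}\subset\C\times\R$ in which $\alpha=dt+q\,d\vt$, so that
$R=\partial_t$. Its \dfn{ball} is $\{r^2+t^2<\e^2\}$, its \dfn{wall} is $\{r=\e\}$, and its
\dfn{equator} is $\{r=\e,\ t=0\}$. We claim that there are finitely many disjoint boxes whose balls
meet every orbit.

We begin with the usual construction of local sections \cite{BW}. Cover $M$ by finitely many sets
(square)$\times$(interval) in charts where $\alpha=dt+q\,d\vt$. Taking these in turn, cut the square
into small squares and place them at distinct levels, avoiding all the squares placed earlier. This is
possible because a vertical segment meets the earlier squares, which are transverse to $R$, only
finitely often. We get disjoint horizontal squares that meet every orbit.

The form $dt+q\,d\vt$ is preserved by a transitive group of affine maps covering the translations of
$\C$. So each point near one of our squares is the center of a box of diameter $O(\e)$. Center one over
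each point of the lattice $\e\Z^2$ within $\e$ of the square, at height $j\sqrt\e$ above the square,
where $j\in\{1,\dots,25\}$ labels the class of the point modulo $5\e\Z^2$. For small $\e$ all these
boxes are disjoint, and the projections of their balls cover the squares. This proves the claim.

Let $Y$ be the complement of the balls. By compactness each orbit enters a ball within bounded time in
both directions, so $Y$ is a union of maximal compact orbit segments. Call such a segment
\dfn{regular} if it misses the equators. It then runs from an upper hemisphere to a lower one and is
transverse to $\partial Y$ at both ends. The regular segments are parametrized by an open subset $U$ of
the upper hemispheres, on which $d\alpha$ is an area form. They fill an open subset of $Y$ that has
full measure and misses the walls. Compactly supported functions and forms on $U$ therefore pull back
to $Y$, and we call these \dfn{basic}.

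Call a 1--form $\theta$ on $Y$ \dfn{positive} if $\theta(R)>0$ everywhere and $\theta(\partial_\vt)>0$
along the walls. The form $\alpha$ is positive. Positivity is a $C^0$--open condition, and it is
unaffected by adding a basic form.

\smallskip\noindent{\em Step 2: There is a positive $\theta$ with $d\theta=f\,d\alpha$, where $f\ge0$
is basic.}
Take basic functions $0\le f_1\le f_2\le\cdots$ converging to $1$ on $U$. The forms $f_n\,d\alpha$ are
closed and tend to $d\alpha$ in $L^4$, so their classes tend to zero in the finite dimensional space
$H^2(Y;\R)$. The span of these classes is the span of the first $m$ of them, for some $m$. Hence there
are numbers $c_{nj}$, tending to zero as $n\to\infty$, such that
\[
\tilde f_n=f_n-\sum_{j\le m}c_{nj}f_j
\]
makes $\tilde f_n\,d\alpha$ exact. For large $n$ we have $\tilde f_n\ge0$, because $0\le f_j\le f_n$.
By (C), $(\tilde f_n-1)\,d\alpha=d\gamma_n$ with $\gamma_n\to0$ uniformly. Take
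$\theta=\alpha+\gamma_n$ with $n$ large.

\smallskip\noindent{\em Step 3: Concentrating $d\theta$ on finitely many segments.}
Let $\zeta$ be a complex coordinate centered at a point of $U$ in which $d\alpha$ is the standard area
form, and extend it to be constant along segments. A 1--form has a \dfn{pole of weight $a$} along the
segment $\zeta=0$ if it differs from $a\,d\arg\zeta$ by a smooth form nearby. Its value on $R$ is
smooth across the pole, so positivity still makes sense.

Only finitely many components $U'$ of $U$ meet the support of $f$. In each, choose such a $\zeta$ and a
cutoff function $\chi$ equal to $1$ near $\zeta=0$, and define $a>0$ by
$2\pi a=\int_{U'}f\,d\alpha$. The form $f\,d\alpha+a\,d\chi\wedge d\arg\zeta$ has integral zero on
$U'$, so it equals $d\beta$ with $\beta$ compactly supported in $U'$. Add $a\chi\,d\arg\zeta-\beta$ to
$\theta$. Now $\theta$ is still positive, is closed outside a finite union $L$ of regular segments, and
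has poles of positive weight along $L$.

Each class in $H^1(Y\setminus L;\R)$ is represented by a closed form with at worst poles along $L$.
Indeed, near a segment any representative is a multiple of $d\arg\zeta$ plus an exact form, and the
latter can be cut off. Adding small multiples of finitely many such forms, we make the periods of
$\theta$ lie in $2\pi\Q$ while keeping $\theta$ and its weights positive. After multiplying by a
positive integer we have $\theta=du$ for a map $u\colon Y\setminus L\to S^1$, and the weights are
positive integers.

Finally, at a pole of weight $a$, add $\arg(\zeta^a-\delta\chi)-\arg\zeta^a$ to $u$, with $\delta>0$
small. This does not change $du$ on $R$ or near the walls. It replaces the pole by $a$ poles of weight
one, at the roots of $\zeta^a=\delta$, with translates of $\zeta$ as their coordinates. So we may
assume that $\theta=du$ is positive and that all its poles have weight one.

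\smallskip\noindent{\em Step 4: Closing up the segments.}
We treat each box separately. Shrink it to $P=D\times[-2\e,2\e]$, where $D=\{r\le\e'\}$ and $\e'>\e$
is so close to $\e$ that the \dfn{shell} $\{\e\le r\le\e'\}\subset P$ misses $L$ and
$\theta(\partial_\vt)>0$ on it. The segments of $L$ enter $P$ through the bottom and leave it through
the top, at points with $r<\e$. By Stokes' theorem on $\partial P$ there are as many entry points as
exit points. There is at least one, since $\theta$ has positive integral around the wall.

We use the convention $\iota_{X_H}(dq\wedge d\vt)=dH_t$, and start all flows at $t=-2\e$. By (D) there
is a Hamiltonian $K(w,t)$, supported in $\{r<\e,\ |t|<\e\}$, whose flow $\psi_t$ carries the entry
points to the exit points and matches the coordinates $\zeta$ near them. We have no control over $K$,
so we add full twists. Let $G(q)$ be nonincreasing, with $G'=-1$ for $r\le\e$ and $G=0$ near
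$\partial D$. Let $\kappa(t)\ge0$ be supported in $(-2\e,2\e)$, positive on $[-\e,\e]$, and of integral
$2\pi$. For an integer $k>0$, the flow $\rho_t$ of $k\kappa G$ turns each circle $r=\text{const}$ in
the direction of increasing $\vt$, and it turns the disk $r\le\e$ rigidly through $k$ full turns. The
isotopy $h_t=\rho_t\circ\psi_t$ is generated by
\[
H=k\kappa G+K\circ\rho_t^{-1}.
\]

Put $\alpha_s=\alpha+sH\,dt$ for $0\le s\le1$. Then
\[
\alpha_s\wedge d\alpha_s=\big(1+s(H-q\,\partial_qH)\big)\,\alpha\wedge d\alpha .
\]
The first term of $H$ contributes $k\kappa(G-qG')\ge0$ to $H-q\,\partial_qH$, and this equals
$k\kappa G(0)$ for $r\le\e$. The contribution of the second term is supported in
$\{r<\e,\ |t|<\e\}$ and is bounded independently of $k$, because rotations preserve $q\,\partial_q$.
So for large $k$ all the $\alpha_s$ are contact forms. The Reeb orbits of $\alpha_1$ cross $P$ along
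the curves $t\mapsto(h_t(w),t)$, and they join the entry points to the exit points.

It remains to redefine $u$ inside $P$. Let $V$ be the union of the shell with thin neighborhoods of the
top and bottom of $P$. On $V$ consider
\[
v(w,t)=u(h_t(w),t)-u(w,-2\e).
\]
The poles cancel, by the choice of $K$. Since $V$ is simply connected, we may regard $v$ as a smooth
real function that vanishes on the bottom. Near the top and bottom $\partial_tv=\theta(R)>0$. In the
shell $\partial_tv=\theta(\partial_t-k\kappa G'\partial_\vt)>0$.

We claim that $v>0$ on the top when $k$ is large. For $r\ge\e$ this follows from $\partial_tv>0$. For
$r\le\e$ the map $h_{2\e}=\psi_{2\e}$ does not depend on $k$, so $v(\,\cdot\,,2\e)$ depends on $k$ only
through an additive constant. The orbits on the wall wind around it $k$ times, so this constant is $k$
times the integral of $\theta$ around the wall. That integral is positive, which proves the claim.

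Consequently $v$ extends from a neighborhood of $\partial P$ to all of $P$ with $\partial_tv>0$.
(Interpolate along vertical segments locally in $w$, and patch with a partition of unity in $w$.)
Redefine $u$ in $P$ by $u(h_t(w),t)=u(w,-2\e)+v(w,t)$.

When this has been done in every box, the segments of $L$ close up into a nonempty link $B$ of Reeb
orbits of $\alpha_1$. The map $u$ is defined on $M\setminus B$ and has positive derivative along the
Reeb flow, that is, $du\wedge d\alpha_1>0$. Around each component of $B$ the coordinates $\zeta$ fit
together into one flow-invariant function, and $d\alpha_1$ is the standard area form in $\zeta$. The
map $u-\arg\zeta$ to $S^1$ is smooth across that component and has positive derivative along the
orbits. So it has degree $b>0$ on them and equals $b\phi$ for some map $\phi$ to $S^1$. Then
$(\phi,\zeta)$ are coordinates as in \eqref{model}, and $(B,u)$ is adapted to $d\alpha_1$.

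By Gray's theorem, applied to the family $\alpha_s$, there is an isotopy carrying $\xi$ to
$\ker\alpha_1$. Pulling back $\alpha_1$, $B$ and $u$ completes the proof.
\end{proof}

\end{document}
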